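\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sd}{\mathsf d}
\newcommand{\sr}{\mathsf r}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}[1]{\langle #1\rangle}

\title{The redundancy of trellis source codes with $N$ states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trellis codes with $N$ states approach Shannon's distortion-rate function as $N\to\infty$. The classical bounds, which date from 1974, give an excess distortion $O(\log\log N/\log N)$. We prove that the excess distortion of the best code is of exact order $(\log N)^{-2}$, for every non-degenerate finite memoryless source and for the Gaussian source. The lower bound holds for every trellis, and the upper bound is attained by random time-invariant shift-register codes. For symmetric sources we find the least number of states up to a constant factor: a redundancy of $\eps$ nats requires $\Theta\big(\eps^{3/2}\exp(\pi\sqrt{V/(2\eps)})\big)$ states, where $V$ is the variance of the information density. The proofs view the Viterbi algorithm as a branching-selection system and compare it with a process killed at two barriers, as Legrand and Maillard did for beam search.
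\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Trellis codes}
Let $X_1,X_2,\dots$ be i.i.d.\ with law $P$ on an alphabet $\cX$. Let $d:\cX\times\cY\to[0,\infty)$ be a distortion measure, extended additively to words. By Shannon's theorem, the least distortion per letter achievable with $R$ nats per letter is
\[
D=D(R):=\min\{\E\, d(X,Y): X\sim P,\ I(X;Y)\le R\}.
\]
A joint law attaining this minimum is called \emph{optimal}.

Fix integers $q\ge2$ and $m\ge1$, and let $R=(\log q)/m$. A \emph{trellis code with $N$ states} has a set of $N$ states, one of which is initial. At each step, $q$ branches leave every state. Each branch leads to a state and is labelled by a word of $\cY^m$. Endpoints and labels may depend on the step.

A path of $T$ steps from the initial state is described by $T$ symbols from $[q]=\{1,\dots,q\}$, and it spells a word of $\cY^{mT}$. The encoder transmits the path whose word is closest to the source. The Viterbi algorithm finds this path with $O(qN)$ operations per step. The \emph{distortion of the code} is
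\[
\limsup_{T\to\infty}\frac1{mT}\,\E\Big[\min_{y}\,d\big((X_1,\dots,X_{mT}),y\big)\Big],
\]
where $y$ ranges over the words spelled by paths. We write $D_N$ for its infimum over all codes with $N$ states.

The standard example is the \emph{time-invariant shift-register code}. Here $N=q^\nu$, the state consists of the last $\nu$ transmitted symbols, and the labels are given by a table $g:[q]^{\nu+1}\to\cY^m$.

Viterbi and Omura \cite{VO74} proved that $D_N\to D$. Since $N$ measures the cost of encoding, the basic quantitative question is how fast this happens. As far as we know, the order of $D_N-D$ was not known for any of the sources below. This paper determines it.

\subsection{Statement of results}
\subsubsection*{Notations}
We consider three classes of sources.
\begin{itemize}
\item[(F)] \emph{Finite:} $\cX$ and $\cY$ are finite, $P$ has full support, and $D>\E\min_y d(X,y)$.
\item[(G)] \emph{Gaussian:} $P=\mathcal N(0,1)$, $\cY=\R$ and $d(x,y)=(x-y)^2$.
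\item[(S)] \emph{Symmetric:} $\cX=\cY$ is a compact metrizable abelian group, $P$ is its Haar measure, $d(x,y)=d_0(x-y)$ with $d_0$ continuous, and $D>\min d_0$.
\end{itemize}
The conditions on $D$ only exclude rates at which the least possible distortion is already reached.

In each class there are $\lambda\in(0,\infty)$ and a law $Q$ on $\cY$ with the following properties (see \cite[Ch.~9]{Gal68}, \cite{Ber71}). Define the \emph{information density}
\[
\iota(x,y):=-\lambda d(x,y)-\log\int e^{-\lambda d(x,y')}\,Q(dy').
\]
Then $P^*(dx,dy):=e^{\iota(x,y)}P(dx)Q(dy)$ is optimal, $\E_{P^*}\iota=R$, and
\begin{equation}\label{eq:kkt}
c(y):=\int e^{\iota(x,y)}P(dx)\le1\qquad\text{for every }y\in\cY .
\end{equation}
In class (G) one has $D=e^{-2R}$, $\lambda=1/(2D)$ and $Q=\mathcal N(0,1-D)$. In class (S) we take for $Q$ the Haar measure. As $-\lambda$ is the slope of the rate-distortion function, $\lambda(D_N-D)$ is the redundancy measured in nats.

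For $(X,Y)\sim P^*$, let
\[
V:=\Var\iota(X,Y),\qquad V_X:=\E\Var(\iota\mid X),\qquad V_Y:=\E\Var(\iota\mid Y),
\]
and set
\[
\chi_-:=\frac{\pi^2}2\,V_Y,\qquad \chi_+:=\frac{\pi^2}2\,\frac{V^2}{V_X}.
\]
If there are several optimal laws, $\chi_-$ denotes the minimum of $\frac{\pi^2}2V_Y$ over them. We check in Section~\ref{sec:prelim} that $0<\chi_-\le\chi_+<\infty$.

\subsubsection*{Main results}
\begin{theorem}\label{thm:gen}
For every source of class (F), (G) or (S),
\[
\chi_-\le\liminf_{N\to\infty}\,(\log N)^2\lambda(D_N-D)\le\limsup_{N\to\infty}\,(\log N)^2\lambda(D_N-D)\le\chi_+ .
\]
\end{theorem}

In class (G), with $\rho^2:=1-D$, one computes $V=\rho^2$ and $V_X=V_Y=\rho^2-\rho^4/2$. Hence all limit points of $(\log N)^2(D_N/D-1)$ lie between $\pi^2\rho^2(1-\rho^2/2)$ and $\pi^2\rho^2/(1-\rho^2/2)$.

In class (S) one has $V=V_X=V_Y$, so the two bounds agree. We then obtain the next term as well.

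\begin{theorem}\label{thm:sym}
For every source of class (S), as $N\to\infty$,
\[
\lambda(D_N-D)=\frac{\pi^2V}{2(\log N+3\log\log N)^2}+O\big((\log N)^{-3}\big).
\]
\end{theorem}

For fair coin flips with Hamming distortion, $\lambda=\log\frac{1-D}D$ and $V=\lambda^2D(1-D)$. Class (S) also contains the uniform source on a circle with squared distance, which models the granular gain of trellis-coded quantization. For that source $V\to\frac12$ as $R\to\infty$.

\begin{corollary}\label{cor}
Let $N(\eps)$ be the least $N$ such that $\lambda(D_N-D)\le\eps$. As $\eps\to0$, one has $\log N(\eps)\asymp\eps^{-1/2}$ in all three classes. In class (S),
\[
N(\eps)\asymp\eps^{3/2}\exp\Big(\pi\sqrt{V/(2\eps)}\Big).
\]
\end{corollary}

\subsubsection*{Complementary results}
Both halves of Theorem~\ref{thm:gen} hold in a stronger form. A \emph{trellis of length $T$ and width $N$} is a finite directed multigraph with levels $0,\dots,T$. Level $0$ has one vertex, and each other level has at most $N$. Every edge joins consecutive levels and is labelled by a letter of $\cY$. Nothing is assumed on the degrees, so every block code has such a representation for some $N$.

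\begin{proposition}\label{prop:LBgen}
Let $\eps>0$. For $N$ large enough and $T\ge(\log N)^5$, every trellis of length $T$ and width $N$ with at most $e^{TR}$ full paths has expected distortion per letter at least
\[
D+\frac{\chi_--\eps}{\lambda(\log N)^2}.
\]
\end{proposition}

\begin{proposition}\label{prop:UBgen}
Let $N=q^\nu$, and let the entries of the table $g$ be i.i.d.\ with law $Q^{\otimes m}$. The distortion of the resulting time-invariant shift-register code, averaged over $g$, is at most
\[
D+\frac{\chi_++o(1)}{\lambda(\log N)^2}.
\]
\end{proposition}

In class (S), therefore, no design improves on a random table at leading order.

\subsection*{Organization of the paper}
Section~\ref{sec:comments} discusses earlier work and outlines the proof. Section~\ref{sec:prelim} contains preliminaries and deduces the theorems from four propositions. Section~\ref{sec:walk} gives estimates on random walks between barriers. The lower bounds are proved in Section~\ref{sec:LB} and the upper bounds in Section~\ref{sec:UB}.

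\section{Motivations and comments}\label{sec:comments}

\subsection{Comparison with previous results}
\subsubsection*{Tree and trellis codes}
Viterbi and Omura \cite{VO74} bound the distortion of random time-varying shift-register codes by $D(R')$ plus a term exponentially small in $\nu$, for any $R'<R$. The exponent vanishes as $R'\uparrow R$, and optimizing over $R'$ leaves an excess of order $(\log\nu)/\nu$. Block codes with $N$ codewords have an excess of the same order \cite{ZYW97}. Theorem~\ref{thm:gen} replaces this by $\nu^{-2}$ and adds a converse.

Gray \cite{Gra77} showed that time-invariant codes also reach $D$. Trellis codes became a practical tool with trellis-coded quantization \cite{MF90}. Shift-register codes with random or pseudo-random tables were studied in \cite{MGL11}, and are now used to quantize the weights of language models \cite{TSHD24}.

The closest result we know is due to Gallager \cite{Gal74}. It concerns symmetric sources and \emph{tree} codes, which have infinitely many states. He gave a search algorithm that comes within $\eps$ of $D$ with at most $\exp(c/\sqrt\eps)$ operations per letter on average. Pemantle \cite{Pem09} studied the cost of such searches in a random tree. These results concern algorithms run on a random tree, and do not say what the best code with $N$ states can do. The link between tree codes and directed polymers was observed by Merhav \cite{Mer10}.

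\subsubsection*{Branching-selection systems}
Brunet and Derrida \cite{BD97} predicted that limiting a branching population to $N$ particles lowers its speed by a multiple of $(\log N)^{-2}$. B\'erard and Gou\'er\'e \cite{BG10} proved this for the branching random walk in which the $N$ best particles are kept. For a symmetric source and a random tree code, that process is the $M$-algorithm of \cite{JA71}, also known as beam search. The length $\log N+3\log\log N$ was predicted in \cite{BDMM06}, and appears rigorously for branching Brownian motion in \cite{BBS13,Mai16}. Legrand and Maillard \cite{LM24} determined the output of beam search on the continuous random energy model at all subexponential widths.

These results do not apply to a trellis. In a given code all branches are compared with the same source letter, so their weights can be arbitrarily dependent. Moreover, particles are removed when paths merge, rather than according to their rank.

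\subsection{Overview of the proof}
Give a branch with label $y$ the score $\iota(X_k,y)-R$ (for $m=1$). The Viterbi algorithm keeps the best path into each state, so it is a branching-selection system with at most $N$ particles.

We follow the strategy of \cite{LM24}, which builds on \cite{BG10,BBS13,Mai16}. The bound on the population is replaced by two killing barriers at distance $a\approx\log N$. The killed process is controlled by first and second moments on time blocks of length polynomial in $a$, and the particles that reach the upper barrier are treated separately. Staying between the barriers costs $\pi^2V/(2a^2)$ per step, and this cost is the redundancy.

For the lower bounds we use first moments only, so the dependence between branches does no harm. At most $N$ states are available at each time, hence no segment of any path is likely to gain much more than $\log N$. A similar constraint is used for minimum mean-weight cycles in \cite{DSW15}. The code may give each path its own drift, and an $L^2$ estimate shows that this cannot help. For Theorem~\ref{thm:sym} we run a barrier argument at all heights simultaneously and sum the results.

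For the general upper bound we steer the slope $\lambda$ so that the information density stays between the barriers. This resembles buffer control in variable-rate compression, where a buffer of size $L$ is known to cost a distortion of order $L^{-2}$ \cite{Tse94}. A second moment argument of soft-covering type \cite{SCP16} then shows that $N$ states can play the role of a buffer of $\log N$ nats. For Theorem~\ref{thm:sym} we estimate directly the weight lost when paths merge. The sine weights used there come from \cite{BBS13}.

\subsection{Some perspectives}
Outside class (S) we determine the order of $D_N-D$ but not the constant, and we do not prove that $(\log N)^2(D_N-D)$ converges. For the Gaussian source our two constants differ by a factor less than $4$, which tends to $1$ as $R\to0$. The codes that attain the $\log\log N$ term of Theorem~\ref{thm:sym} are periodic in time. We do not know whether time-invariant shift-register codes attain that term too.

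\section{Preliminaries and main propositions}\label{sec:prelim}
Constants $c,C>0$ depend only on the source, $q$ and $m$, and may change from line to line. The parameters $N$ and $a$ are always large enough.

\subsection{Optimal laws}
Let $P^y(dx):=c(y)^{-1}e^{\iota(x,y)}P(dx)$, and let $V(y)$ be the variance of $\iota(\cdot,y)$ under $P^y$. Consider any pair $(X,Y)$ with $X\sim P$ and $\E\,d(X,Y)<\infty$. The definition of $\iota$ gives
\begin{align}
\E\,\iota(X,Y)&=R+\lambda\big(D-\E\,d(X,Y)\big),\label{eq:iota}\\
I(X;Y)&=\E\,\iota(X,Y)+\E\,\mathrm{KL}\big(P_{X|Y}\,\|\,P^Y\big)-\E\log c(Y).\notag
\end{align}
The last two terms are nonnegative by \eqref{eq:kkt}, so they vanish for an optimal law. Under every optimal law, therefore, $c(Y)=1$, the conditional law of $X$ is $P^Y$, and $V_Y=\E V(Y)$.

If $V_X=0$ or $V_Y=0$, then $\iota=0$ almost surely, which contradicts $R>0$. In class (F) the optimal laws form a compact set. In class (G) the optimal law is unique, because $X-Y$ must be $\mathcal N(0,D)$ and independent of $Y$. In class (S) the function $V(y)$ is constant. Since $V_X,V_Y\le V$, we obtain $0<\chi_-\le\chi_+<\infty$.

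\subsection{Changing the slope}\label{sec:slope}
Except in Section~\ref{sec:LBgen} and the proofs at the end of this section, we treat $m$ consecutive letters as a single letter, with the product of $m$ copies of $P^*$. This multiplies $R,D,V,V_X$ and $\chi_+$ by $m$, leaves $\lambda$ unchanged, and preserves class (S). We may thus assume $m=1$ and $q=e^R$.

For $\beta$ near $\lambda$, let
\[
f_\beta(x,y):=e^{-\beta d(x,y)}\Big/\int e^{-\beta d(x,y')}Q(dy').
\]
Write $\E_\beta$ for expectation under $f_\beta\,d(P\otimes Q)$, and set $\sr(\beta):=\E_\beta\log f_\beta$ and $\sd(\beta):=\E_\beta\, d$.

The first two moments of $\log f_\beta$ and $d$ under $\E_\beta$ are smooth in $\beta$. Also, $|\log f_\beta|$ has an exponential moment under $\E_\beta$, uniformly near $\lambda$, and $d$ has one under $P\otimes Q$. All this is clear when $d$ is bounded. In class (G), these variables are quadratic polynomials of Gaussian vectors.

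Differentiation gives $\sd'(\beta)=-\E_\beta\Var_\beta(d\mid X)$ and $\sr'(\beta)=-\beta\,\sd'(\beta)$. In particular $\sr'(\lambda)=V_X/\lambda>0$. So for every small $u$ there is a unique $\beta$ near $\lambda$ with $\sr(\beta)=R+u$, and it satisfies
\begin{equation}\label{eq:slope}
\lambda(\sd(\beta)-D)=-u+\frac{u^2}{2V_X}+O(|u|^3),\qquad \E_\beta(\log f_\beta-R)^2=V+O(|u|).
\end{equation}

\subsection{Scores for symmetric sources}\label{sec:scores}
In class (S), put
\[
\delta=\delta(a):=\frac{\pi^2V}{2a^2}-\frac1{a^3},
\]
and define $\beta=\beta(a)$ by $\sr(\beta)=R-\delta$. By \eqref{eq:slope},
\begin{equation}\label{eq:dbeta}
\lambda\big(\sd(\beta(a))-D\big)=\frac{\pi^2V}{2a^2}+O(a^{-3}).
\end{equation}
The \emph{score} of a branch with label $y$ at step $k$ is
\[
\zeta:=\beta\big(\sd(\beta)-d(X_k,y)\big)=\log f_\beta(X_k,y)-\sr(\beta).
\]
Its law does not depend on $y$, and $|\zeta|\le B$ for a constant $B$. For bounded $F$ we have the many-to-one formula
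\begin{equation}\label{eq:mto}
q\,\E\big[e^\zeta F(\zeta)\big]=e^{\delta}\,\E_\beta F(\zeta).
\end{equation}
Under $\E_\beta$, the score is centered with variance $V+O(a^{-2})$.

\subsection{Main propositions and proof of the theorems}
\begin{proposition}\label{prop:LBsym}
In class (S), with $a=\log N+3\log\log N$, one has $D_N\ge\sd(\beta(a))-Ca^{-3}$.
\end{proposition}

\begin{proposition}\label{prop:UBsym}
In class (S), with $N=q^\nu$ and $a=\log N+3\log\log N$, one has $D_N\le\sd(\beta(a))+Ca^{-3}$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:gen} and \ref{thm:sym} and Corollary~\ref{cor}]
Subdivide each branch of a code with $N$ states into $m$ edges. This gives a trellis of width at most $qN$, so Proposition~\ref{prop:LBgen} yields the lower bound in Theorem~\ref{thm:gen}.

The sequence $D_N$ is non-increasing, and rounding $N$ down to a power of $q$ changes $\log N$ by $O(1)$. Hence Proposition~\ref{prop:UBgen} yields the upper bound. In the same way, Propositions~\ref{prop:LBsym} and~\ref{prop:UBsym} and \eqref{eq:dbeta} yield Theorem~\ref{thm:sym}.

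The latter can be rewritten as
\[
\pi\sqrt{\frac{V}{2\lambda(D_N-D)}}=\log N+3\log\log N+O(1).
\]
The corollary follows by inverting this relation and Theorem~\ref{thm:gen}.
\end{proof}

\section{Estimates on random walks between barriers}\label{sec:walk}

\subsection{Walks with arbitrary drift}
For a real random variable $\xi$, let $Z$ be the difference of two independent copies of $\xi$, and put
\[
\gamma_a(\xi):=\tfrac12\,\E\Big[1-\cos\frac{\pi|Z|}{a+1+2|Z|}\Big]\in[0,\tfrac12].
\]
Adding a constant to $\xi$ does not change $\gamma_a(\xi)$. By Taylor's formula,
\begin{equation}\label{eq:gamma}
\Big|\gamma_a(\xi)-\frac{\pi^2\Var\xi}{2(a+1)^2}\Big|\le Ca^{-3}\,\E|Z|^3 .
\end{equation}

\begin{lemma}\label{lem:L2}
If $\xi_1,\dots,\xi_\ell$ are independent, then
\[
\PP\big(\xi_1+\dots+\xi_k\in[0,a]\ \text{for all }k\le\ell\big)\le\sqrt{a+1}\,\exp\Big(-\sum_{k\le\ell}\gamma_a(\xi_k)\Big).
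\]
\end{lemma}

\begin{proof}
Let $f\in L^2(\R)$ vanish outside $[0,a+1]$, and let $z\neq0$. An arithmetic progression of step $|z|$ has at most $J=\lfloor(a+1)/|z|\rfloor+1$ points in this interval. The path graph on $J$ vertices has largest eigenvalue $2\cos\frac\pi{J+1}$. Integrating over the progressions gives
\[
\int f(x)f(x+z)\,dx\le\cos\Big(\frac{\pi|z|}{a+1+2|z|}\Big)\|f\|_2^2 .
\]
Averaging over $z=Z$, we get $\|\E f(\cdot-\xi)\|_2^2\le(1-2\gamma_a(\xi))\|f\|_2^2\le e^{-2\gamma_a(\xi)}\|f\|_2^2$.

Now start the walk from a uniform point of $[0,1]$, and kill it outside $[0,a+1]$. Its density after $\ell$ steps has $L^2$ norm at most $e^{-\sum\gamma_a(\xi_k)}$. The walk survives on the event in the statement, and the Cauchy--Schwarz inequality concludes.
\end{proof}

\subsection{The centered walk of a symmetric source}
In this subsection, $S$ is a random walk whose steps have the law of $\zeta$ under $\E_\beta$, with $\beta=\beta(a)$.

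\begin{lemma}\label{lem:sine}
For $w\asymp a$ there is $\omega=O(a^{-2})$ such that $h_w(x):=e^{\omega x}\sin(\pi x/w)$ satisfies
\[
\E_\beta h_w(x+\zeta)=e^{-\kappa_w}h_w(x)\quad(x\in\R),\qquad \kappa_w=\frac{\pi^2V}{2w^2}+O(a^{-4}).
\]
In particular $\delta\le\kappa_a$, and $\delta=\kappa_w+O(a^{-3})$ if $w=a+O(1)$.
\end{lemma}

\begin{proof}
For small $\omega$, the imaginary part of $\E_\beta e^{(\omega+i\pi/w)\zeta}$ equals
\[
\frac\pi w\big(\omega\,\E_\beta\zeta^2+O(\omega^2+a^{-2})\big).
\]
So it vanishes for some $\omega=O(a^{-2})$. For this $\omega$, the real part equals $1-\pi^2V/(2w^2)+O(a^{-4})$. It remains to write $h_w(x)=\operatorname{Im}e^{(\omega+i\pi/w)x}$.
\end{proof}

For $x\in[0,a]$, let $\dist x:=1+\min(x,a-x)$. Define
\[
p_k(x,A):=e^{\delta k}\,\PP_x\big(S_1,\dots,S_k\in(0,a),\ S_k\in A\big),\qquad b_k:=a^{-3}\big(1+(\log a)^3\ind_{\{k<a^2\}}\big).
\]
Note that $\sum_{k\le2a^3}b_k\le C$ and $\sum_{k\le2a^3}b_k^2\le Ca^{-3}$.

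\begin{lemma}\label{lem:kernel}
Let $k\le2a^3$ and $x,y\in[0,a]$.
\begin{itemize}
\item[(i)] $\int p_k(x,dz)\dist z\le C\dist x$, and $p_k(x,\R)\le C$.
\item[(ii)] $p_k(x,[y,y+1])\le C\dist x\dist y\,b_k$ if $k\ge a^2$. The same holds for all $k$ if $|x-y|\ge\eps a$, with $C$ depending also on $\eps>0$.
\item[(iii)] There is a constant $\theta\in(0,\frac14)$ such that $p_k(x,[\theta a,(1-\theta)a])\ge c\dist x/a$ whenever $k\ge a^2$ and $1\le x\le a-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $w=a+2B+2$. The function $h_w(\cdot+B+1)$ is nonnegative on $[-B,a+B]$ and comparable to $\dist\cdot/a$ on $[0,a]$. So $e^{\kappa_wk}h_w(S_k+B+1)$, set to zero once $S$ has left $(0,a)$, is a supermartingale. Since $e^{\delta k}\asymp e^{\kappa_wk}$, this proves the first bound in (i).

Next we recall the ballot estimate
\begin{equation}\label{eq:ballot}
e^{-\delta k}p_k(x,[y,y+1])\le C\dist x\dist y\,k^{-3/2},\qquad k\ge1 .
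\end{equation}
To prove it, cut the walk into three equal parts. By optional stopping, the first part avoids the barrier nearest to $x$ with probability at most $C\dist x/\sqrt k$. The last part, read backwards, contributes $C\dist y/\sqrt k$ in the same way. Given these two parts, the middle one must end in a prescribed unit interval. This has probability at most $C/\sqrt k$ by the Berry--Esseen theorem. These bounds are uniform in $a$, because the steps are bounded and their variance is bounded below.

For $k\ge a^2$, apply \eqref{eq:ballot} to the last $\lceil a^2\rceil$ steps and the first bound in (i) to the other steps. This gives (ii) in that case.

For $k<a^2$ we have $e^{\delta k}\le C$. If $k\ge a^2/(\log a)^2$, then (ii) follows from \eqref{eq:ballot}. For smaller $k$ and $|x-y|\ge\eps a$, Hoeffding's inequality gives the bound $Ce^{-c\eps^2(\log a)^2}$, which suffices.

The second bound in (i) is clear for $k<a^2$. For $k\ge a^2$ it follows by summing (ii) over $y$.

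Finally, $h_a\le0$ on $[-B,0]\cup[a,a+B]$, so $e^{\kappa_ak}h_a(S_k)$, set to zero after exit, is a submartingale. Hence $\int p_k(x,dz)\dist z\ge c\dist x$. By (ii), the points $z\notin[\theta a,(1-\theta)a]$ contribute at most $C\theta^3\dist x$ to this integral. Taking $\theta$ small proves (iii).
\end{proof}

\subsection{A controlled walk}
We return to a source of any class. Given a function $s\mapsto\beta_s$, define a process by $S_0=0$ and the following rule. Given the past and $X_k$, draw $Y_k$ from $f_{\beta_{S_{k-1}}}(X_k,y)Q(dy)$, and put
\[
S_k:=S_{k-1}+\log f_{\beta_{S_{k-1}}}(X_k,Y_k)-R .
\]

\begin{lemma}\label{lem:control}
Let $n=\lceil a^5\rceil$. The function $\beta_s$ can be chosen so that
\[
\PP\Big(\max_{k\le n}|S_k|>\frac a2+a^{7/8}\Big)\le e^{-ca^{1/8}}
\]
and
\[
\frac\lambda n\sum_{k\le n}\big(\E\,d(X_k,Y_k)-D\big)\le\frac{\chi_+}{a^2}+Ca^{-9/4}.
\]
\end{lemma}

\begin{proof}
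Let $M=a^{1/4}$. Let $\phi$ be the even concave $C^1$ function that equals $\log\cos(\pi t)$ on the interval around $0$ where $\pi|\tan\pi t|\le M$, and is affine on each side of that interval. Then $\phi\le\phi(0)=0$ and $|\phi'|\le M$. Moreover $\phi'(t)=\mp M$ for $\pm t\ge\frac12$, and $|\phi''|\le\pi^2+\phi'^2$ almost everywhere.

Define $\beta_s$ by
\[
\sr(\beta_s)-R=u(s):=\frac Va\,\phi'(s/a)=O(a^{-3/4}).
\]
Given the past, the increment $\eta=S_k-S_{k-1}$ has mean $u=u(S_{k-1})$, second moment $V+O(|u|)$, and a bounded exponential moment.

Let $\vartheta=cM/a$, with $c$ small. If $S_{k-1}\ge a/2$, the conditional expectation of $e^{\vartheta\eta}$ is at most $1-\vartheta VM/a+C\vartheta^2\le1$. In any case it is at most $2$. By induction, $\E e^{\vartheta(S_k-a/2)}\le1+2k$, and the same holds for $-S_k$. Since $\vartheta a^{7/8}=ca^{1/8}$, a union bound gives the first claim. Jensen's inequality also gives $\E|S_n|\le a$.

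The function $\phi'^2$ is Lipschitz with constant $CM^3$. Therefore
\[
\phi(t+z)\ge\phi(t)+\phi'(t)z-\tfrac12z^2\big(\pi^2+\phi'(t)^2+CM^3|z|\big).
\]
Take $t=S_{k-1}/a$ and $z=\eta/a$. We get
\[
\E\phi(S_k/a)-\E\phi(S_{k-1}/a)\ge\frac V{2a^2}\big(\E\,\phi'(S_{k-1}/a)^2-\pi^2\big)-Ca^{-9/4}.
\]
Summing over $k$ and using $\phi\le\phi(0)$, we find
\[
\frac1n\sum_{k\le n}\E\,u(S_{k-1})^2\le\frac{\pi^2V^2}{a^2}+Ca^{-9/4}.
\]
Finally $\sum_{k\le n}\E\,u(S_{k-1})=\E S_n\ge-a$. The second claim now follows from \eqref{eq:slope}.
\end{proof}

\section{Lower bound on the distortion}\label{sec:LB}

\subsection{Proof of Proposition~\ref{prop:LBgen}}\label{sec:LBgen}
Delete the vertices that lie on no full path. For an edge $e$, let $p_e$ be the number of paths from its head to level $T$, divided by the same number for its tail. The numbers $p_e$ sum to $1$ over the edges leaving any vertex. Their product along a full path is the inverse of the number of full paths, so it is at least $e^{-TR}$.

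Let $a=\log N+14\log\log N$ and $n=\lceil a^4\rceil$. Let $\gamma(y):=\gamma_a(\iota(X,y))$ with $X\sim P^y$. Give an edge $e$ from level $k-1$ to level $k$, with label $y_e$, the score
\[
\xi_e:=\iota(X_k,y_e)+\log p_e+\gamma(y_e).
\]

\begin{lemma}\label{lem:window}
Fix a window of at most $n$ consecutive steps. Let $\Xi$ be the largest total score of a path segment spanning it. Then $\E\,\Xi\le2a$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that some segment inside the window has score larger than $a$. On $\mathcal E$, take such a segment $\sigma=(e_1,\dots,e_\ell)$ of minimal length. By minimality, the scores of its nonempty proper prefixes lie in $(0,a]$.

Fix $\sigma$, and let $\mathcal E_\sigma$ be the event that its score exceeds $a$ and its prefixes have this property. Let $\widetilde\PP$ be the law under which the source letters along $\sigma$ are independent with laws $P^{y_{e_j}}$. Put $p(\sigma):=\prod_jp_{e_j}$. By Markov's inequality, \eqref{eq:kkt} and Lemma~\ref{lem:L2},
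\begin{align*}
\PP(\mathcal E_\sigma)&\le e^{-a}\,p(\sigma)\,e^{\sum_{j\le\ell}\gamma(y_{e_j})}\ \widetilde\PP\big(\xi_{e_1}+\dots+\xi_{e_j}\in[0,a]\text{ for all }j<\ell\big)\\
&\le e^{1/2}\sqrt{a+1}\,e^{-a}\,p(\sigma).
\end{align*}
For a given first level and a given length, $\sum_\sigma p(\sigma)\le N$. Hence $\PP(\mathcal E)\le Cn^2\sqrt a\,Ne^{-a}\le a^{-5}$.

Markov's inequality and $\gamma\le\frac12$ also give $\PP(\Xi>n/2+t)\le Ne^{-t}$ for all $t$. Therefore
\[
\E\,\Xi\le a+(n/2+\log N)\,\PP(\mathcal E)+1\le2a .\qedhere
\]
\end{proof}

Let $(Y_1,\dots,Y_T)$ be the word chosen by the encoder. Let $J$ be uniform on $\{1,\dots,T\}$ and independent of the source, so that $D':=\E\,d(X_J,Y_J)$ is the distortion per letter.

Cut $\{1,\dots,T\}$ into at most $2T/n$ windows. By Lemma~\ref{lem:window}, the expected score of the chosen path is at most $4Ta^{-3}$. By \eqref{eq:iota}, it is at least $T\big(\lambda(D-D')+\E\gamma(Y_J)\big)$. Thus
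\begin{equation}\label{eq:conv}
\lambda(D'-D)\ge\E\gamma(Y_J)-4a^{-3}.
\end{equation}

Suppose that the proposition fails along a sequence of trellises with $N\to\infty$. Then $\limsup D'\le D$. The source letters are i.i.d.\ and mutual information is convex in the channel, so
\[
I(X_J;Y_J)\le\frac1T\sum_{k\le T}I(X_k;Y_k)\le\frac1T\,I\big((X_k)_{k\le T};(Y_k)_{k\le T}\big)\le R .
\]
The laws of $(X_J,Y_J)$ are tight; in class (G), this is because $D'$ is bounded. By lower semicontinuity of mutual information and of $\E\,d$, each of their limit points is optimal.

By \eqref{eq:gamma}, $a^2\gamma(y)\to\pi^2V(y)/2$ locally uniformly in $y$. Since $\gamma\ge0$ and $V(\cdot)$ is continuous, $\liminf a^2\,\E\gamma(Y_J)\ge\chi_-$. With \eqref{eq:conv} and $a\sim\log N$, this is a contradiction.\qed

\subsection{Proof of Proposition~\ref{prop:LBsym}}
Fix a code with $N$ states, and use the scores of Section~\ref{sec:scores}. Let
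\[
\psi_0(x):=C_0\,a\,e^{x-a}h_a(x),
\]
where the constant $C_0$ is chosen so that $\psi_0\ge1$ on $[a-B-1,a-1]$. By \eqref{eq:mto} and Lemma~\ref{lem:sine},
\[
q\,\E\psi_0(x+\zeta)=e^{\delta-\kappa_a}\psi_0(x),\qquad\text{with }\delta\le\kappa_a .
\]
Define $\psi$ to be $0$ on $(-\infty,0]$, equal to $\psi_0$ on $(0,a-B-1]$, and equal to $1$ on $(a-B-1,\infty)$. Then $\psi\le\psi_0$ on $[0,a-1]$, and $-Ce^{-a}\le\psi_0\le0$ on $[-2B,0]$. It follows that
\begin{equation}\label{eq:super}
q\,\E\psi(x+\zeta)\le\psi(x)+Ce^{-a}\,\ind_{\{|x|\le B\}}\qquad\text{for all }x\le a-B-1 .
\end{equation}

For a state $s$ reachable in $k$ steps, let $x_k(s)$ be the best score of a path ending there. For $b\in\mathbb Z$, put
\[
\Phi_k(b):=\sum_s\psi\big(x_k(s)-b\big).
\]
Each $x_{k+1}(s')$ is the sum of some $x_k(s)$ and the score of a branch leaving $s$. Different states $s'$ use different branches. Given $\mathcal F_k=\sigma(X_1,\dots,X_k)$, each of these scores has the law of $\zeta$.

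If $\Phi_k(b)<1$, then $x_k(s)-b\le a-B-1$ for all $s$, and \eqref{eq:super} gives
\[
\E\big[1\wedge\Phi_{k+1}(b)\mid\mathcal F_k\big]\le 1\wedge\Phi_k(b)+Ce^{-a}\,\#\{s:|x_k(s)-b|\le B\}.
\]
If $\Phi_k(b)\ge1$, this inequality is trivial.

Now sum over $b$. Each state is counted at most $2B+1$ times on the right. Hence
\[
W_k:=\sum_{b\in\mathbb Z}\big(1\wedge\Phi_k(b)-\ind_{\{b<0\}}\big)\qquad\text{satisfies}\qquad\E W_{k+1}\le\E W_k+CNe^{-a}.
\]
Let $x_k^*:=\max_sx_k(s)$. We have $\Phi_k(b)\ge1$ for $b<x_k^*-a$, and $\Phi_k(b)=0$ for $b\ge x_k^*$. So $|W_k-x_k^*|\le a+2$, and
\[
\E x_T^*\le CTNe^{-a}+Ca\le CTa^{-3}+Ca .
\]
The least distortion of a path of $T$ steps equals $T\,\sd(\beta)-x_T^*/\beta$. Dividing by $T$ and letting $T\to\infty$ concludes the proof.\qed

\section{Upper bound on the distortion}\label{sec:UB}

\subsection{Proof of Proposition~\ref{prop:UBgen}}
Let $a=\log N-3(\log N)^{7/8}$, $n=\lceil a^5\rceil$ and $A=a+2a^{7/8}$. Then $e^A/N\le e^{-a^{7/8}}$.

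A word $u\in[q]^{n+\nu}$ describes a path of $n$ steps with a free initial state. Its branches are $e_k(u)=(u_k,\dots,u_{k+\nu})$, and it spells $y(u)=(g(e_k(u)))_{k\le n}$.

Fix $x\in\cX^n$. For $y\in\cY^n$, let $S_k$ be computed from $(x,y)$ as in Lemma~\ref{lem:control}. Put
\[
F_k(y):=f_{\beta_{S_{k-1}}}(x_k,y_k)\,\ind_{\{|S_{k-1}|\le A/2,\ |S_k|\le A/2\}},\qquad F:=\prod_{k\le n}F_k .
\]
The factor $F_k$ depends only on $y_1,\dots,y_k$. For every $y$ and every $k,\ell$,
\begin{equation}\label{eq:F}
\int F_k\,Q(dy_k)\le1,\qquad F_kF_{k+1}\cdots F_{k+\ell-1}\le q^\ell e^A .
\end{equation}

\begin{lemma}\label{lem:cover}
Let $G\subset\cY^n$ be measurable, and let $p:=\int_GF\,dQ^{\otimes n}>0$. Then
\[
\PP\big(y(u)\notin G\text{ for all }u\big)\le p^{-2}e^{-ca^{7/8}}.
\]
\end{lemma}

\begin{proof}
Choose $r$ with $4n^2\le q^r<4qn^2$. Call a word \emph{generic} if its subwords of length $r$ are pairwise distinct. In a uniform word, two given such subwords coincide with probability $q^{-r}$. So at least half of all words are generic. Since $r\le\nu$, a generic word has distinct branches, and its labels are i.i.d.\ with law $Q$. Hence
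\[
Z:=q^{-(n+\nu)}\sum_{u\text{ generic}}(F\ind_G)(y(u))
\]
has mean at least $p/2$. Only pairs of words that share a branch contribute to $\Var Z$.

Let $u$ and $u'$ be generic and share a branch. Split the set of times $k$ at which $e_k(u')$ is a branch of $u$ into \emph{runs}. A run is a maximal interval on which $e_k(u')=e_{k+h}(u)$ with a constant shift $h$. Let $\ell_1,\dots,\ell_j$ be the lengths of the runs.

Condition on the labels of $u$. Outside the runs, the labels of $u'$ are then i.i.d.\ with law $Q$. Integrate them from the last to the first and use \eqref{eq:F}. Since $\E F(y(u))\le1$, we obtain
\begin{equation}\label{eq:pair}
\E\big[F(y(u))F(y(u'))\big]\le\prod_{i\le j}q^{\ell_i}e^A .
\end{equation}

The $i$-th run prescribes $\ell_i+\nu$ consecutive symbols of $u'$. We claim that the intervals prescribed by two consecutive runs share fewer than $r$ positions. Otherwise the two shifts would be equal, because $u$ is generic. Then $u'$ would agree with a shift of $u$ on the union of the two intervals, contradicting the maximality of the runs.

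So for given $u$, the fraction of words $u'$ with a given pattern of runs is at most $\prod_iq^{-(\ell_i+\nu-r)}$. Each run is specified by its start in $u'$, its start in $u$ and its length, which gives at most $n^3$ choices. With \eqref{eq:pair},
\[
\Var Z\le\sum_{j\ge1}\Big(\frac{n^3q^re^A}{N}\Big)^j\le e^{-ca^{7/8}}.
\]
The lemma follows from Chebyshev's inequality.
\end{proof}

Let $\mu_x$ be the conditional law of $(Y_1,\dots,Y_n)$ given the source word $x$, for the process of Lemma~\ref{lem:control}. Then $F\,dQ^{\otimes n}$ is the restriction of $\mu_x$ to the event $\{\max_k|S_k|\le A/2\}$.

Let $\eps=a^{-3}$. Call $x$ \emph{good} if this event has $\mu_x$-probability at least $1-\eps/4$. By Lemma~\ref{lem:control} and Markov's inequality, the source word is good except with probability $e^{-ca^{1/8}}$.

Let $m(x):=\int d(x,y)\,\mu_x(dy)$ and $G:=\{y:d(x,y)\le(1+\eps)m(x)\}$. Markov's inequality gives $\mu_x(G)\ge\eps/2$, so $p\ge\eps/4$ for good $x$. Write $X=(X_1,\dots,X_n)$. By Lemma~\ref{lem:cover}, except with probability $e^{-ca^{1/8}}$ over $(X,g)$,
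\[
\min_ud(X,y(u))\le(1+\eps)\,m(X).
\]

Since $d$ has an exponential moment under $P\otimes Q$, the variable $\max_ed(X_k,g(e))$ has $L^2$ norm at most $C\log N$. By the Cauchy--Schwarz inequality, the exceptional event therefore contributes $o(1)$ to the expected distortion. Lemma~\ref{lem:control} now gives
\[
\frac1n\,\E\min_ud(X,y(u))\le D+\frac{\chi_+}{\lambda a^2}+Ca^{-9/4}.
\]

To encode a long sequence, cut it into blocks of $\nu+n$ letters. In each block, transmit the word $u$ that is best for the last $n$ letters. The first $\nu$ letters of the block cost at most $C\nu\log N\le Cna^{-3}$ in expectation. Since $a\sim\log N$, the proposition follows.\qed

\subsection{Proof of Proposition~\ref{prop:UBsym}}
A \emph{random block} consists of $n$ steps of a trellis with $N$ states, in which all endpoints are uniform, all labels have the Haar law, and all of these are independent. Whatever the source letters are, the scores of the branches are then i.i.d.\ copies of $\zeta$, independent of the endpoints.

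We place particles at distinct states and give each of them a \emph{height}. The height of a path is the height of its starting particle plus its score. The \emph{weight} of a particle or path at height $x$ is $e^x$. Recall $\theta$ from Lemma~\ref{lem:kernel}. In the next lemma, $a$ and $N$ are unrelated.

\begin{lemma}\label{lem:block}
Let $a^2\le n\le2a^3$, and use the scores defined by $\beta(a)$. Suppose that the initial heights lie in $[\theta a/2,(1-\theta/2)a]$ and have total weight $w$. Then, except with probability
\[
C\Big(\frac{e^a}{aw}+\frac w{Na^2}+\frac{e^a}{Na^3}\Big),
\]
there is a family of paths through the random block with distinct final states, final heights in $[\theta a,(1-\theta)a]$, and total weight at least $c_0w$. Here $c_0\in(0,1)$ is a constant.
\end{lemma}

\begin{proof}
\emph{Step 1: coupling with a branching random walk.}
Consider the $q$-ary forest rooted at the initial particles. We give each vertex $u$ a height $x_u$ and a state, one generation at a time. A vertex is \emph{alive} if its height and those of its ancestors lie in $(0,a)$. Some alive vertices are \emph{genuine}, starting with the roots.

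The children of a genuine vertex receive their scores and states from the branches of the trellis. The children of any other vertex receive independent copies. Among the alive children of genuine vertices that occupy the same state, one with the largest height is declared genuine.

The genuine vertices of one generation have distinct states, so they use distinct branches. Consequently the heights form a branching random walk with i.i.d.\ steps. The states of the non-root vertices are i.i.d.\ uniform and independent of the heights.

Let $Z$ be the total weight of the alive vertices of generation $n$ with height in $[\theta a,(1-\theta)a]$. Let $Z_u$ be the part of $Z$ carried by $u$ and its descendants. Along an alive line, the first vertex that is not genuine shares its state with another alive vertex which is at least as high. Hence the genuine part of $Z$ is at least $Z-\Lambda$, where
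\[
\Lambda:=\sum_{k=1}^n\ \sum_{\substack{u\ne v\text{ alive}\\ \text{in generation }k}}\ind_{\{u,v\text{ have the same state}\}}\,\ind_{\{x_v\ge x_u\}}\,Z_u .
\]

\emph{Step 2: moments of $Z$.}
By \eqref{eq:mto}, the expected weight that the alive descendants of a particle at $x$ put on a set $A$ after $k$ steps is $e^xp_k(x,A)$. So Lemma~\ref{lem:kernel}(iii) and (i) give
\begin{equation}\label{eq:Z}
\E Z\ge cw,\qquad \E[Z_u\mid u\text{ alive},\,x_u]\le Ce^{x_u}\dist{x_u}/a .
\end{equation}
We claim that
\begin{equation}\label{eq:Theta}
\Theta:=\sum_{k<n}\ \E\sum_{\substack{u\text{ alive}\\ \text{in generation }k}}e^{2x_u}\dist{x_u}^2\le Cw\,a\,e^a .
\end{equation}
Indeed, $\Theta=\sum_ie^{x_i}\sum_{k<n}\int p_k(x_i,dz)\,e^z\dist z^2$, where $i$ runs over the roots. For $z\ge(1-\theta/4)a$ we use Lemma~\ref{lem:kernel}(ii), $\dist{x_i}\le a$ and $\sum_kb_k\le C$. This part is at most $Cwa\sum_{z\in\mathbb Z\cap[0,a]}e^z\dist z^3\le Cwae^a$. By Lemma~\ref{lem:kernel}(i), the remaining part is at most $Cwna^2e^{(1-\theta/4)a}$. This proves the claim.

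Different roots evolve independently. We decompose pairs with a common root according to their last common ancestor. By \eqref{eq:Z} and \eqref{eq:Theta},
\begin{equation}\label{eq:var}
\Var Z\le Cwe^{(1-\theta)a}+Ca^{-2}\Theta\le Cwe^a/a .
\end{equation}

\emph{Step 3: the weight lost by merging.}
If $0<x_u\le x_v$, then $e^{x_u}\dist{x_u}\le Ce^{2x_u/3}e^{2x_v/3}$. Two given vertices have the same state with probability $1/N$. So by \eqref{eq:Z},
\[
\E\Lambda\le\frac C{Na}\,\Sigma,\qquad\text{where}\quad\Sigma:=\sum_{k=1}^n\ \E\sum_{\substack{u\ne v\text{ alive}\\ \text{in generation }k}}e^{2x_u/3}e^{2x_v/3}.
\]
For a single particle at $z$, the expected sum of $e^{2x_u/3}$ over its alive descendants after $\ell$ steps is
\[
m_\ell(z):=e^z\int p_\ell(z,dy)\,e^{-y/3}.
\]
We always have $m_\ell(z)\le Ce^z$. If $z\ge\theta a/3$, then
\[
m_\ell(z)\le Ce^z\dist z\,b_\ell .
\]
This follows from Lemma~\ref{lem:kernel}(ii) for $y\le\theta a/6$, and from Lemma~\ref{lem:kernel}(i) for larger $y$.

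Recall that $\sum_\ell b_\ell^2\le Ca^{-3}$. There are three kinds of pairs in $\Sigma$.
\begin{itemize}
\item Pairs with different roots contribute at most $\sum_k\big(\sum_im_k(x_i)\big)^2\le Cw^2/a$.
\item Pairs whose last common ancestor has height above $\theta a/3+B$ contribute at most $Ca^{-3}\Theta\le Cwe^a/a^2$.
\item The remaining pairs contribute at most $Cn^2we^{\theta a/3}\le Cwe^a/a^2$.
\end{itemize}
Thus
\[
\E\Lambda\le Cw\Big(\frac w{Na^2}+\frac{e^a}{Na^3}\Big).
\]
By Chebyshev's and Markov's inequalities, \eqref{eq:Z} and \eqref{eq:var}, we have $Z\ge\frac12\E Z$ and $\Lambda\le\frac14\E Z$ except with the stated probability. The genuine vertices counted in $Z$ then form the required family.
\end{proof}

We now prove Proposition~\ref{prop:UBsym}. Let $N=q^\nu$ and $a=\log N+3\log\log N$, so that $e^a\asymp Na^3$. Put $n=\lceil a^3\rceil$, $K=\lceil a\rceil$ and $J=\lceil10\log a\rceil$.

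A \emph{period} consists of $\nu$ shift-register steps with arbitrary labels, followed by $K$ independent random blocks. The first $\nu$ steps join any state to any state, with distortion at most $Ca$.

At a given time in the period, say that \emph{level $b$ is attained} if there are paths from the start of the period with distinct final states, and numbers $x_i\in[3\theta a/4,(1-3\theta/4)a]$, such that
\[
\text{the $i$-th path has distortion at most }b-x_i/\lambda,\qquad\text{and}\qquad\sum_ie^{x_i}\ge Na^2 .
\]
After the first $\nu$ steps, a level $b_0\le Ca$ is attained from any starting state: take all $N$ states and $x_i=a/2$.

Suppose that level $b$ is attained at the start of a block, and condition on the past. For $0\le j\le J$, select a subfamily with total weight between $w_j:=Na^2e^{-j/2}$ and $2w_j$. This is possible because each single weight is smaller than $w_j$. Apply Lemma~\ref{lem:block} to this subfamily, with $a-j$ in place of $a$. Each of the three terms in the lemma is $O(e^{-j/2})$. So this $j$-th attempt fails with probability at most $Ce^{-j/2}$.

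Suppose that the $j$-th attempt succeeds, and write $\beta=\beta(a-j)$. A path going from height $x$ to height $x'$ has distortion $n\,\sd(\beta)-(x'-x)/\beta$ in the block. Since $|x'-x|\le a$ and $\beta=\lambda+O(a^{-2})$, its total distortion is at most
\[
b+n\,\sd(\beta)+1-x'/\lambda .
\]
By \eqref{eq:dbeta}, $n\,\sd(\beta)\le n\,\sd(\beta(a))+C(1+j)$.

Now add $j/2+\log(1/c_0)$ to all the final heights. Their total weight becomes at least $Na^2$. They still lie in $[3\theta a/4,(1-3\theta/4)a]$, because $j\le J=O(\log a)$. So the level
\[
b+n\,\sd(\beta(a))+C(1+j)
\]
is attained at the end of the block.

In each block we use the smallest successful $j$. Its tail is at most $Ce^{-j/2}$, so its mean is bounded. The probability that all attempts fail in some block is at most $CKe^{-J/2}\le Ca^{-4}$. In that case the distortion of the period is at most $Ca^4$. Otherwise it is at most the last level attained. Hence the expected least distortion over one period is at most
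\[
Kn\,\sd(\beta(a))+Ca .
\]

Fix a realization of the period for which this bound holds on average over the source, and repeat it forever. The bound does not depend on the starting state, so the distortions of successive periods add up. A period has at least $Kn\ge a^4$ steps. The resulting code therefore has distortion at most $\sd(\beta(a))+Ca^{-3}$.\qed

\end{document}
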